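\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Elliptic curves with given torsion over a fixed cubic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
As the base field ranges over all cubic fields, 25 groups occur as the torsion group of infinitely many elliptic curves. Najman determined how often each of them can occur over one fixed cubic field. We give a short proof of his theorem that can be checked by hand. First, a single specialization argument produces curves with exactly the required torsion. Secondly, descent by 2-isogeny gives the two ranks that are needed. Finally, reduction at the prime 2 and two further point counts determine the cubic torsion of the modular curves of genus 1. The proof uses no division polynomials and no uniform bound for torsion over cubic fields.
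\end{abstract}

\section{Introduction.}

Mazur \cite{maz} proved that an elliptic curve over $\Q$ has one of the torsion groups
$$\Z/n\Z,\ n=1,\ldots,10,12,$$
$$\Z/2\Z\oplus\Z/2n\Z,\ n=1,\ldots,4.$$
The list for quadratic fields is due to Kenku and Momose \cite{km} and Kamienny \cite{kam}. For cubic fields, Jeon, Kim and Schweizer \cite{jks} showed that the set $S$ of groups occurring infinitely often consists of
$$\Z/n\Z,\ n=1,\ldots,16,18,20,$$
$$\Z/2\Z\oplus\Z/2n\Z,\ n=1,\ldots,7.$$
It is now known that $\Z/21\Z$ is the only other group that occurs \cite{dehmz}.

In these lists the field varies with the curve. Najman \cite{naj} fixed a cubic field $K$ and asked how many curves over $K$ have a given group from $S$ as torsion. The groups on Mazur's list always occur infinitely often, and five other groups never do. Each of the remaining five occurs infinitely often as soon as it occurs once, with exactly two exceptions: $\Z/11\Z$ over the field of discriminant $-44$, and $\Z/14\Z$ over the field of discriminant $49$.

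This is the main general result of \cite{naj}, stated there as Theorems 2 and 12 (in the numbering of the arXiv version). We prove all of it, in Theorems \ref{exact} and \ref{main}. The paper \cite{naj} also lists the torsion groups over some particular fields of small discriminant, and we do not reprove those lists.

As in \cite{kn,naj}, we sort the groups by the genus of their modular curves. Faltings' theorem \cite{fal} settles genus at least 2, and three tasks remain:

1) Produce curves whose torsion equals a given group, rather than just containing it.

2) Show that $X_1(11)$ and $X_1(14)$ have rank 0 over the two exceptional fields.

3) Find the torsion of the five modular curves of genus 1 over every cubic field.

In \cite{naj}, task 1) is done group by group, using the classification of \cite{jks}, quadratic twists and several specially chosen families. For modular curves of genus 0, Im and Kim \cite{ik} later proved a density theorem over any number field, by applying Hilbert's irreducibility theorem to the Galois groups of division polynomials; see also \cite{bn}. Like \cite{naj} and \cite{ik} we use Hilbert's theorem, but we first fix the reduction of the curve at one prime. This bounds the torsion, and then one argument covers all twenty groups of genus 0 or 1.

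Task 2) is done in \cite{naj} with MAGMA. We use models for which descent by 2-isogeny reduces to a question about units.

For 3), the proof in \cite{naj} applies Parent's bound \cite{par1,par2} and then factors twenty division polynomials, of degrees up to 84. The exception is $X_1(11)$, which is treated there by its good reduction at 2. We observe that the prime 2 is useful for all five curves, although three of them have bad reduction at it.

Thus Faltings' theorem, which \cite{naj} also uses, is the only deep result in the proof. Curves over $K$ are counted up to $K$-isomorphism. Whenever we find infinitely many, they have infinitely many $j$-invariants.

\section{Elliptic curves with no additional torsion}

Throughout, $K$ is a cubic field, which we regard as a subfield of $\R$. Hence an elliptic curve over $K$ has no $K$-automorphisms other than $\pm1$, and its torsion has the form
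$$G=\Z/m\Z\oplus\Z/n\Z,\qquad m\in\{1,2\},\quad m\mid n.$$
We consider only groups of this form. Let $Y_G$ be the modular curve of elliptic curves with an embedding of $G$, and let $X_G=X_1(m,n)$ be its compactification. We write $X_1(n)$ when $m=1$.

We recall the classical facts about these curves (see \cite{jkp,kub,ogg,rab}). The curve $X_G$ is defined over $\Q$ and geometrically irreducible, and $Y_G$ is a fine moduli space if $n\geq4$. The genus is 0 exactly for the groups on Mazur's list, and then $X_G\simeq\mathbb P^1$ over $\Q$. The genus is 1 exactly for the five curves in Table 1, where $\Delta$ is the discriminant of the model. All $\Q$-rational points of these five curves are cusps.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|}
\hline
$X$ & Model & $\Delta$ & $X(\Q)$\\
\hline
$X_1(11)$ & $y^2-y=x^3-x^2$ & $-11$ & $\Z/5\Z$\\
\hline
$X_1(14)$ & $y^2+xy+y=x^3-x$ & $-28$ & $\Z/6\Z$\\
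\hline
$X_1(15)$ & $y^2+xy+y=x^3+x^2$ & $-15$ & $\Z/4\Z$\\
\hline
$X_1(2,10)$ & $y^2=x^3+x^2-x$ & $80$ & $\Z/6\Z$\\
\hline
$X_1(2,12)$ & $y^2=x^3-x^2+x$ & $-48$ & $\Z/4\Z$\\
\hline
\end{tabular}
\medskip

\textbf{Table 1.}
\end{center}

The degree of $X_G$ over the $j$-line is $mn^2\prod_{\ell\mid n}(1-\ell^{-2})$, divided by 2 if $n>2$. This number increases strictly when $G$ is enlarged. So the map $X_H\to X_G$ induced by a proper inclusion $G\hookrightarrow H$ has degree greater than 1.

Let $E/K$ be an elliptic curve and $\p$ a prime of $K$ whose residue field $k$ has characteristic $p$. We use two standard facts about reduction (\cite[IV.6, VII]{sil} and \cite[IV.9]{sil2}).
\begin{itemize}
\item[(R1)] The prime-to-$p$ part of $E(K)_{tors}$ embeds in the group of $k$-points of the special fibre of the N\'eron model. This group has order $|E(k)|$ for good reduction, order $c(|k|+1)$ with $c\leq2$ for non-split multiplicative reduction, and order $c|k|$ with $c\leq4$ for additive reduction.
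\item[(R2)] If the reduction is good and $p\geq5$, then all of $E(K)_{tors}$ embeds in $E(k)$, since the ramification index is at most $3<p-1$.
\end{itemize}

\begin{theorem}\label{exact}
Let $K$ be a cubic field. If $X_G(K)$ is infinite, then $E(K)_{tors}\simeq G$ for infinitely many elliptic curves $E/K$. In particular this holds for every $G$ on Mazur's list, and in that case the curves can be taken to be defined over $\Q$.
\end{theorem}

\begin{proof}
Over some dense open $U\subset Y_G$ there is a Weierstrass family $E_t$ with an embedding of $G$, all defined over $\Q$, such that $E_t$ represents the point $t$. For $n\geq4$ this is the universal curve. For $G=0$, $\Z/2\Z$, $\Z/3\Z$, $(\Z/2\Z)^2$ take, respectively,
$$y^2=x^3+tx+t,\qquad y^2=x^3+x^2+tx,$$
$$y^2+xy+ty=x^3,\qquad y^2=x(x-1)(x-t).$$
Their $j$-invariants have degrees $1,3,4,6$, so $t$ is a coordinate on $X_G$.

Choose $t_0\in U(K)$, with $t_0\in\Z$ if $X_G=\mathbb P^1$. Choose a prime $\p$ above some $p\geq5$ at which the equation $E_{t_0}$ is integral with unit discriminant. Let $\Omega$ be the set of $t\in U(K)$ for which $E_t\equiv E_{t_0}\pmod\p$. It contains all points of $X_G(K)$ that are $\p$-adically close enough to $t_0$.

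By (R2), the order of $E_t(K)_{tors}$ is bounded for $t\in\Omega$. Consequently every $t\in\Omega$ with $E_t(K)_{tors}\not\simeq G$ is the image of a $K$-point under one of finitely many maps $X_H\to X_G$ with $G\subsetneq H$. Since $j$ has finite fibres on $X_G$, it is enough to find infinitely many $t\in\Omega$ outside these images. By Faltings' theorem $X_G$ has genus 0 or 1.

In genus 0, the set $\Omega$ contains $t_0+p^Ns$ for some $N$ and all $s\in\Z$. The covers $X_H$ of the $s$-line are geometrically irreducible of degree greater than 1. By Hilbert's irreducibility theorem \cite[Chapter 9]{lang}, there are infinitely many $s\in\Z$ above which none of them has a $K$-point.

In genus 1, the group $X_G(K)$ is an infinite subgroup of the compact group $X_G(K_\p)$. It therefore has no isolated points, and $\Omega$ is infinite. The groups of genus 1 have orders $11,14,15,20,24$, none of which divides another. So each cover $X_H$ has genus at least 2, and $X_H(K)$ is finite.
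\end{proof}

\section{Cubic points on the modular curves of genus 1}

Two fields play a special role, and we keep the names they have in \cite{naj}:
$$K_3=\Q(\alpha_3),\qquad \alpha_3^3-\alpha_3^2+\alpha_3+1=0,$$
$$K_4=\Q(\alpha_4),\qquad \alpha_4^3-\alpha_4^2-2\alpha_4+1=0.$$
Their discriminants are $-44$ and $49$. Both Minkowski bounds are less than 2, so both class numbers are 1. The field $K_4$ is $\Q(\zeta_7)\cap\R$, and all 12 cusps of $X_1(14)$ are defined over it (see \cite{ogg}).

We begin with the form of descent that we need. For $A,B\in\mathcal O_K$ put $B'=A^2-4B$ and consider the 2-isogenous curves
$$C:\ w^2=u(u^2+Au+B),\qquad C':\ w^2=u\bigl((u-A)^2-4B\bigr).$$
We say that a unit $\varepsilon\in\mathcal O_K^*$ \emph{occurs} on $C$ or $C'$ if that curve has a $K$-point with $u\in\varepsilon K^{*2}$.

\begin{lemma}\label{descent}
Suppose that $K$ has class number 1 and that each of $(B)$ and $(B')$ is an odd power of a nonzero prime ideal. If every unit occurring on $C$ or $C'$ is a square, then $C(K)$ is finite.
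\end{lemma}

\begin{proof}
Let $\delta:C(K)\to K^*/K^{*2}$ be the usual homomorphism, with $\delta(u,w)=u$ for $u\neq0$ and $\delta(0,0)=B$. Define $\delta'$ on $C'(K)$ in the same way. The rank $\rho$ of $C(K)$ satisfies $2^{\rho+2}=|\mathrm{im}\,\delta|\,|\mathrm{im}\,\delta'|$ (see \cite[X.4]{sil}).

The equation of $C$ shows that $u$ has even valuation at every prime not dividing $B$. After multiplication by $B$ if necessary, a class in $\mathrm{im}\,\delta$ thus has even valuation everywhere. It is then represented by a unit, and so it is trivial. Hence $\mathrm{im}\,\delta=\{1,B\}$. Likewise $\mathrm{im}\,\delta'=\{1,B'\}$, and $\rho=0$.
\end{proof}

In this situation $B$ and $B'$ are not squares, so $u\neq0$ implies $w\neq0$. Thus on either curve $u$ is equal, up to squares, to the quadratic factor $q(u)$ on the right-hand side.

\begin{proposition}\label{rank}
The groups $X_1(14)(K_4)$ and $X_1(11)(K_3)$ are finite.
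\end{proposition}

\begin{proof}
For $X_1(14)$ put $u=4(x+1)$ and $w=4(2y+x+1)$. This gives
$$C:\ w^2=u(u^2-11u+32),\qquad C':\ w^2=u\bigl((u+11)^2-128\bigr),$$
with $B=32$ and $B'=-7$. As 2 is inert and 7 is totally ramified in $K_4$, the ideals $(B)$ and $(B')$ are as in Lemma \ref{descent}. The conjugates of $\alpha_4$ lie in $(-2,-1)$, $(0,1)$ and $(1,2)$, so the units $-1$, $\alpha_4$, $\alpha_4-1$ have independent signs. Therefore totally positive units are squares, and $K_4$ has narrow class number 1.

On $C$ the factor $q(u)$ is totally positive, so a unit occurring on $C$ is a square. Suppose that $\varepsilon$ occurs on $C'$, and let $v$ be the valuation at 2. If $v(u+11)\leq2$, then $q(u)/(u+11)^2\equiv1\pmod 8$. Otherwise $u\equiv1\pmod4$. In both cases $K_4(\sqrt\varepsilon)/K_4$ is unramified at 2, hence at all finite primes. So $\varepsilon$ is a square, as required.

We turn to $X_1(11)$. Put $\tau=-1/\alpha_3$, $\pi=\tau-1$ and $\theta=\tau^2$. From $\tau^3=\tau^2+\tau+1$ we get
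\begin{equation}\label{rel}
\pi^3+2\pi^2-2=0,\qquad (\theta-1)^3=4\theta.
\end{equation}
With $u=1+(\theta-1)x$ and $w=\tau(2y-1)$, the curve becomes
$$w^2=\theta(4x^3-4x^2+1)=(u-1)^2(u-\theta)+\theta.$$
This is $C$ with $A=-\theta-2$, $B=2\theta+1$ and $B'=\theta(\theta-4)$. By (\ref{rel}), $B$ and $B'$ have norms $11$ and $-11$, so they generate prime ideals.

Let $v$ be the valuation at $\pi$. Then $v(2)=3$, $v(\theta-1)=2$, and the residue field is $\F_2$. The numbers $-1,A,B,B'$ and all squares of $\pi$-adic units are $1$ modulo $\pi^2$, whereas $\tau$ is not. As $K_3$ has unit rank 1, it follows that $\pm1,\pm\tau$ represent the units modulo squares.

Suppose that $\tau$ or $-\tau$ occurs at a point $(u,w)$ of $C$ or $C'$. Then $v(u)$ is even, and no element of the square class of $u$ is $1$ modulo $\pi^2$. But modulo $\pi^2$ we have $q(u)/u^2\equiv1$ if $v(u)\leq-2$, and $q(u)\equiv1$ if $v(u)\geq2$. So $v(u)=0$ and $v(u-1)=1$. On $C$ this means $v(x)=-1$, which is impossible because $y^2-y=x^3-x^2$ would give $2v(y)=-3$. On $C'$ it gives $v(u-A)=1$ and so $q(u)/(u-A)^2\equiv1\pmod{\pi^2}$, again a contradiction.

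Suppose finally that $u=-z^2\neq0$. On $C$ this gives $w^2<0$ in $\R$, since $A<0<B$. On $C'$ it gives $4B=(u-A)^2+(w/z)^2$. But $-1$ is not a square in $\F_{11}$, so a nonzero sum of two squares has even valuation at the prime $(B)$. Hence $-1$ does not occur either, and Lemma \ref{descent} applies.
\end{proof}

Next we find the torsion over all cubic fields.

\begin{proposition}\label{tors}
Let $X$ be a curve from Table 1 and $K$ a cubic field. Then $X(K)_{tors}=X(\Q)$, apart from the two cases
$$X_1(11)(K_3)\simeq\Z/10\Z,\qquad X_1(14)(K_4)\simeq\Z/18\Z.$$
\end{proposition}

\begin{proof}
Above any prime $p$, the field $K$ has a prime with residue field $\F_p$ or $\F_{p^3}$. Recall that an elliptic curve with $p+1-a$ points over $\F_p$ has $p^3+1-a^3+3pa$ points over $\F_{p^3}$. Let $d$ be the odd part of $|X(K)_{tors}|$. We bound $d$ by applying (R1) at a prime $\p\mid2$ with residue field $k\subset\F_8$.

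The curves $X_1(11)$ and $X_1(15)$ have good reduction, with 5 and 4 points over $\F_2$, and hence also 5 and 4 points over $\F_8$. So $d=5$ and $d=1$, respectively.

The reduction of $X_1(14)$ is $y^2+zy+z^2=z^3$, where $z=x+1$. The tangents at the node are defined over $\F_4$ but not over $k$. So the reduction is non-split multiplicative, and $d$ is 3 or 9.

The curves $X_1(2,10)$ and $X_1(2,12)$ have $j$-invariants $2^{14}/5$ and $2^{11}/3$, so their reduction at $\p$ is additive or good. If it is good, then 12 divides $v_\p(\Delta)=4v_\p(2)$, so 2 is totally ramified and $k=\F_2$. In either case $d\leq5$. For $X_1(2,10)$ we know that $3\mid d$, so $d=3$. The curve $X_1(2,12)$ has 8 points over $\F_5$, hence $104=8\cdot13$ over $\F_{125}$, and (R2) gives $d=1$.

Now consider the 2-primary part. If $X\neq X_1(11)$, then $X$ has a rational point of order 2, so $[\Q(X[2]):\Q]\leq2$. The kernel of $GL_2(\Z/2^i\Z)\to GL_2(\F_2)$ is a 2-group. Hence $\Q(X[2^i])$ has 2-power degree and meets $K$ only in $\Q$, and the 2-primary torsion does not grow. (This fact is also Lemma 1 of \cite{naj}.)

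The points of order 2 on $X_1(11)$ correspond to the roots of $4x^3-4x^2+1$. By (\ref{rel}) one root is $-\pi/2$, so $X_1(11)(K)$ has such a point exactly when $K\simeq K_3$. The prime $(7,\alpha_3-2)$ has norm 7 and $|X_1(11)(\F_7)|=10$. So (R2) and Proposition \ref{rank} give $X_1(11)(K_3)\simeq\Z/10\Z$.

It remains to decide when $d=9$ for $X=X_1(14)$. The group $X(K_4)$ is finite and contains the 12 cusps, so its order is 18 rather than 6. The group $X(\R)$ has only one subgroup of order 9, and this subgroup is cyclic. Its points are not all rational, so they generate $K_4$. Hence every cubic field $K\subset\R$ with $d=9$ is equal to $K_4$.
\end{proof}

\section{The number of curves with given torsion over a cubic field}

We first write down the three exceptional curves of \cite{naj}. They have Tate normal form
$$y^2+(1-c)xy-by=x^3-bx^2,$$
with $b$ and $c$ given in Table 2. The auxiliary parameters satisfy $c=s(r-1)$ and $b=rc$, and the discriminant is
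$$\Delta=b^3\bigl(16b^2-8bc^2-20bc+b+c(c-1)^3\bigr).$$

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
 & $E_{11}$, $\alpha=\alpha_3$ & $E_{14}$, $\alpha=\alpha_4$ & $E'_{14}$, $\alpha=\alpha_4$\\
\hline
$b$ & $-4\alpha^2-2\alpha$ & $(19+4\alpha-8\alpha^2)/7$ & $(4-7\alpha-8\alpha^2)/7$\\
\hline
$c$ & $3\alpha^2-1$ & $(6+13\alpha-9\alpha^2)/7$ & $(2-5\alpha-3\alpha^2)/7$\\
\hline
$r$ & $\alpha^2-\alpha$ & $(12+5\alpha-4\alpha^2)/7$ & $(\alpha+2)^2/7$\\
\hline
$s$ & $1-\alpha^2$ & $2-\alpha$ & $1-\alpha^2$\\
\hline
$\p$ & $(7,\alpha-2)$ & $(13,\alpha-3)$ & $(13,\alpha-3)$\\
\hline
$b,c,\Delta\bmod\p$ & $1,\ 4,\ 1$ & $9,\ 6,\ 8$ & $4,\ 11,\ 5$\\
\hline
\end{tabular}
\medskip

\textbf{Table 2.}
\end{center}

The curves $E_{14}$ and $E'_{14}$ are equations (1) and (2) of \cite{naj}. Multiplying each Weierstrass coefficient $a_i$ of $E_{11}$ by $(-\alpha_3)^i$ gives equation (3) there.

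\begin{theorem}\label{main}
Let $K$ be a cubic field.\\
a) Each of $\Z/13\Z$, $\Z/16\Z$, $\Z/18\Z$, $\Z/20\Z$ and $\Z/2\Z\oplus\Z/14\Z$ is contained in $E(K)$ for only finitely many elliptic curves $E/K$.\\
b) Let $G$ be $\Z/15\Z$, $\Z/2\Z\oplus\Z/10\Z$ or $\Z/2\Z\oplus\Z/12\Z$. If $E(K)$ contains $G$ for one curve $E/K$, then $E(K)_{tors}\simeq G$ for infinitely many.\\
c) The same holds for $G=\Z/11\Z$ if $K\not\simeq K_3$. The only curve over $K_3$ with a point of order 11 is $E_{11}$, and its torsion group is $\Z/11\Z$.\\
d) The same holds for $G=\Z/14\Z$ if $K\not\simeq K_4$. Exactly two curves over $K_4$ have a point of order 14, namely $E_{14}$ and $E'_{14}$, and both have torsion group $\Z/14\Z$.\\
e) For each of the five groups $G$ in b)--d), there are infinitely many cubic fields over which $G$ is the torsion group of infinitely many curves. These fields can be taken totally real if $G=\Z/2\Z\oplus\Z/10\Z$, and with Galois group $S_3$ in the other four cases.
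\end{theorem}

\begin{proof}
a) Here $Y_G$ is a fine moduli space of genus at least 2, so Faltings' theorem applies.

b) A curve containing $G$ gives a noncuspidal point of $X_G(K)$. This point is not in $X_G(\Q)$, so it has infinite order by Proposition \ref{tors}. Now apply Theorem \ref{exact}. The same argument proves the first assertions of c) and d).

c), d) Let $N$ be 11 or 14. By \cite[Proposition 1]{sut}, the point $(0,0)$ on a nonsingular curve in Tate normal form has order $N$ exactly when $F_N(r,s)=0$, where
\begin{align*}
F_{11}&=r^2-rs^3+3rs^2-4rs+s,\\
F_{14}&=r\bigl[r(s^3-5s^2+6s-1)+s^4-3s^3+6s^2-7s+1\bigr]+s.
\end{align*}
For $E_{11}$ we have $(r,s)=(\pi,\pi^2)$, so
$$F_{11}=-\pi^2(\pi-1)^2(\pi^3+2\pi^2-2)=0.$$
For $E_{14}$ and $E'_{14}$ the square bracket is $10\alpha^2-22\alpha+7$ and $2\alpha^2-3\alpha$, respectively, and in each case its product with $r$ is $-s$.

The last row of Table 2 shows that the three curves are nonsingular and have good reduction at $\p$. An elliptic curve has at most 13 points over $\F_7$ and at most 21 over $\F_{13}$, so by (R2) the torsion groups are exactly $\Z/N\Z$. The same row shows that $E_{14}\not\simeq E'_{14}$, because $8/5$ is not a twelfth power in $\F_{13}$.

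A curve $E/K$ with a point $P$ of order $N$ gives $\varphi(N)/2$ distinct noncuspidal points $(E,\pm iP)$ of $X_1(N)(K)$, where $i\in(\Z/N\Z)^*$. By Proposition \ref{tors}, the five rational cusps and the five points given by $E_{11}$ exhaust $X_1(11)(K_3)$. Likewise the 12 cusps and the six points given by $E_{14}$ and $E'_{14}$ exhaust $X_1(14)(K_4)$. So there are no other curves.

e) We use a variant of the construction in \cite[Lemma 3.3]{jks}, on which \cite{naj} also relies. Write $X_G$ as $y^2=f(x)$ with $f\in\Z[x]$ a monic cubic. For a prime $p>11$ let $\xi$ be a root of $f(x)-p^{-2}$. Its $p$-adic valuation is $-2/3$, so $\Q(\xi)$ is a cubic field that is totally ramified at $p$. As $p$ varies we get infinitely many fields, none isomorphic to $K_3$ or $K_4$. The point $(\xi,1/p)$ is not rational, so it has infinite order by Proposition \ref{tors}, and Theorem \ref{exact} applies over $\Q(\xi)$.

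For large $p$, the discriminant of $f(x)-p^{-2}$ has the sign of $\Delta$ in Table 1. So $\Q(\xi)$ is totally real for $X_1(2,10)$. For the other four curves it has a complex place, and hence Galois group $S_3$.
\end{proof}

\end{document}
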